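# The real part of the high energy $pp$ elastic amplitude from three points at small $t$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real and imaginary parts of the forward hadronic amplitude are obtained in closed form from three values of the elastic cross section in the Coulomb interference region and the forward slope. The method needs neither the normalization nor the total cross section, and it works for either sign of $\rho$. Its model error, including that of the Coulomb–hadron phase, is bounded for a whole class of amplitudes, without parametrizing their modulus or phase. For LHC parameters the bound on the error in $\rho$ is below 0.004.

---

The ratio $\rho$ of the real to the imaginary part of the forward amplitude tests dispersion relations and the odderon contribution. At 13 TeV, TOTEM found $0.09$–$0.10$ with an error of $0.01$ [1], and ATLAS found $0.098\pm0.011$ [2]. Another analysis of the TOTEM data gave $0.14$ [3], and it has been argued that $\rho$ should be regarded as a model-dependent parameter [4].

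In the usual procedure one chooses a form of the hadronic amplitude $F_N$ and fits

$$
\frac{d\sigma}{dt}=n\pi|F(x)|^2,\qquad x=-t,\qquad f\equiv F_N(0)=\frac{\sigma_{tot}}{4\pi}(\rho+i), \tag{1}
$$

where $F$ includes the Coulomb interaction and $n$ is the normalization. The model error is estimated by trying other forms. In this way ATLAS obtained a theoretical uncertainty of $0.0064$ on $\rho$, with $0.0030$ from the Coulomb phase. Grafström and Ryskin [5] compared six hadronic phases and found shifts below $10^{-3}$, except for a peripheral phase, which gave $6\cdot10^{-3}$. Such comparisons do not bound the effect of forms that were not tried.

Nicolescu and Selyugin [6] removed the need for a model of the real part; see also [7, 8]. They subtract a model of the squared imaginary part from the data. The remainder $\Delta_R$ has a minimum at the point $x_R$ where the hadronic and Coulomb real parts cancel, and this gives ${\rm Re}\,F_N(x_R)$.

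For $pp$ scattering this requires $\rho>0$, and the answer depends on the subtracted model. An error $\delta B$ in its slope adds $({\rm Im}F_N)^2x\,\delta B$ to $\Delta_R\simeq({\rm Re}F_N-2\alpha/x)^2$. The minimum moves, and $\rho$ changes by about $x_R\,\delta B/2\rho$. At the LHC, where $x_R\simeq6.5\cdot10^{-3}$ GeV$^2$, this is $0.03$ per GeV$^{-2}$.

In this paper we replace $x_R$ by a complex point at which the entire amplitude vanishes. This leads to a formula for $f$ in terms of three measurements, whose error we bound. We know of no earlier bound of this kind on the extracted $\rho$.

We neglect spin, as in the determination of the non-flip amplitude in [6], and take the Coulomb and hadronic eikonals to be additive [9, 10]. All orders in the Coulomb interaction are kept, as in [11]. Let $h(b)$ be the hadronic profile, and define

$$
g=\frac{h}{\int d^2b\,h},\qquad \langle X\rangle=\int d^2b\,g\,X .
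$$

Then $F_N=f\langle J_0(b\sqrt x)\rangle$, and $F=F_C+F_H$ with

$$
F_C=i\int_0^\infty b\,db\,J_0(b\sqrt x)\,(1-e^{i\chi}),\qquad F_H=f\,\langle J_0(b\sqrt x)\,e^{i\chi}\rangle . \tag{2}
$$

The Coulomb eikonal is

$$
\chi=\eta\,[\ell(b)-\ell_c],\qquad \ell(b)=\int d^2b'\,\varrho(b')\ln|\mathbf b-\mathbf b'|^2 .
$$

Here $\eta=\alpha$ for $pp$ and $\eta=-\alpha$ for $\bar pp$, and $\varrho$ is the transverse density whose Fourier transform is the squared form factor $G^2$. The constant $\ell_c$ changes only the overall phase and will be chosen later. Lengths are in GeV$^{-1}$.

We take $\varrho$ positive and decreasing. By Gauss's law $d\ell/db^2=q(b)/b^2$, where $q\le1$ is the weight of $\varrho$ inside radius $b$. Hence $\ell$ is increasing and concave in $b^2$, grows no faster than $\ln b^2$, and satisfies $\ell\ge\ln b^2$. In momentum space,

$$
\ell(b)=\ell(0)+\int_0^\infty\frac{dx}{x}\,G^2(x)\,[1-J_0(b\sqrt x)] . \tag{3}
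$$

The dipole $G^2=(1+x/\Lambda^2)^{-4}$, with $\Lambda^2=0.71$ GeV$^2$, has these properties. Its partial fractions give

$$
\ell(b)=\ln b^2+2\sum_{j=0}^3\frac{(\Lambda b/2)^j}{j!}K_j(\Lambda b),\qquad \ell(0)=\ln\frac4{\Lambda^2}-2\gamma+\frac{11}6=2.408 . \tag{4}
$$

Separating the amplitude of point charges, we have for $x>0$

$$
F_C=-Ax^{-1-i\eta}+F_G(x),\qquad A=2\eta\,(4e^{-\ell_c})^{i\eta}\,\frac{\Gamma(1+i\eta)}{\Gamma(1-i\eta)} . \tag{5}
$$

Since $|J_0|\le1$, the remainder obeys $|F_G|\le|\eta|\int b\,db\,(\ell-\ln b^2)=2|\eta|r$, where $r=4/\Lambda^2$.

Let us first find the exact counterpart of $x_R$. For an exponentially decreasing profile, $H=F_G+F_H$ is analytic near $x=0$. Suppose that $|H'/H|\le k$ for $|x|\le X$, with $kX<1$. With $x=e^v$, the equation $F=0$ becomes

$$
v=v_*-\frac{\ln[H(e^v)/H(0)]}{1+i\eta},\qquad v_*=\frac{\ln[A/H(0)]}{1+i\eta}. \tag{6}
$$

Assume also that ${\rm Re}\,v_*+1\le\ln X$. At the LHC one has $k\approx11$ GeV$^{-2}$, and $X=2\cdot10^{-3}$ GeV$^2$ meets both conditions.

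The right side of (6) maps the half-plane ${\rm Re}\,v\le\ln X$ into the disc $|v-v_*|<1$, which lies in that half-plane. Its derivative is at most $kX<1$ in modulus. There is therefore exactly one solution $x_0$ for the chosen branch of $v_*$, and

$$
F_H(x_0)=-F_C(x_0),\qquad x_0\simeq\frac{8\pi\eta}{\sigma_{tot}(\rho+i)} . \tag{7}
$$

For small $\eta$ the other branches give zeros on other sheets of $\ln x$.

The measured cross section continues analytically to $n\pi F(x)\overline{F(\bar x)}$, which vanishes at $x_0$ and $\bar x_0$ whatever $n$ is. The sign of the imaginary part selects $x_0$. Thus *the shape of the cross section determines both parts of $F_H$ at $x_0$, exactly and for any $\rho$.* To lowest order $1/x_R={\rm Re}(1/x_0)$, so the method of [6] uses one real component of this information. Complex zeros of cross sections have long been used in phase-shift analysis [12].

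Real data cannot be continued exactly, so we now work at real $x$ with explicit remainders. Put

$$
V=\langle e^{i\chi}\rangle,\qquad P_0=F_H(0)=fV,\qquad \beta=-\frac{F_H'(0)}{F_H(0)}=\frac B2+i\tau .
$$

Here $B>0$ is the forward slope, which is our only hadronic input, and $\tau$ is the unknown slope of the phase. In place of a parametrization we impose four conditions.

**(a)** ${\rm Re}\,g\ge0$. We have ${\rm Re}\,g\propto{\rm Re}\,h-\rho\,{\rm Im}\,h$, and unitarity gives ${\rm Re}\,h\ge0$. So (a) holds unless $|{\rm Im}\,h|$ somewhere exceeds ${\rm Re}\,h/|\rho|$.

**(b)** The forward slope of $|F_N|^2$, which equals $\frac12{\rm Re}\langle b^2\rangle$, is at most $B_+$. On average the modulus falls at least with slope $B_-$:
$$\int_0^\infty\frac{dx}{x}\,G^2\left(|F_N/f|-e^{-B_-x/2}\right)\le0 .$$

**(c)** $\int d^2b\,|g|\,b^4\le64M$ and $\int d^2b\,|{\rm Im}\,g|\le\kappa$.

**(d)** $|\tau|\le\tau_0$.

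Some restriction on the range, such as (c), is unavoidable. A faint imaginary term in $h$ of very large radius can change ${\rm Re}\,f$ by a finite amount with an arbitrarily small effect at the measured $x$. Estimates (8)–(14) use only the fourth moment in (c) and condition (d); the other conditions serve to bound $V$.

We use $|J_0(y)-1+y^2/4|\le y^4/64$ and $|e^{-\beta x}-1+\beta x|\le|\beta|^2x^2/2$. With (2) they give

$$
F_H=P_0\,[e^{-\beta x}+R(x)],\qquad |R|\le\mu x^2,\qquad \mu=\frac M{|V|}+\frac{B^2}8+\frac{\tau_0^2}2 . \tag{8}
$$

Choose three points $x_1<x_2<x_3$ near $|x_0|$. Introduce the known curve $z(x)=-F_C(x)e^{Bx/2}$, and write $z_j=z(x_j)$. Then

$$e^{\beta x}F=P_0-ze^{i\tau x}+P_0Re^{\beta x}.$$

The product $xz(x)$ is almost constant. To first order, therefore, the unknown factor $e^{i\tau x}$ only translates the curve. We absorb the translation by defining

$$
P=P_0-i\tau x_2z_2 , \tag{9}
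$$

and obtain the identity

$$
Y(x)\equiv e^{Bx}\frac{d\sigma}{dt}=n\pi\,|P-z(x)+\Delta(x)|^2, \tag{10}
$$

where

$$
\Delta=P_0Re^{\beta x}-z\,(e^{i\tau x}-1-i\tau x)-i\tau\,(xz-x_2z_2).
$$

It follows that

$$
|\Delta|\le|P_0|\,\mu x^2e^{Bx/2}+\tfrac12\tau_0^2x^2|z|+\tau_0\,|xz-x_2z_2| . \tag{11}
$$

The last term vanishes at $x_2$. For $x\le x_3$, equation (5) gives

$$
|xz-x_2z_2|\le2|\eta|\,e^{Bx_3/2}\left[\,\Big|\eta\ln\frac x{x_2}\Big|+\frac B2|x-x_2|+r(x+x_2)\right]. \tag{12}
$$

Since $x_j=O(\alpha)$, the ratio $\Delta/P$ is $O(\alpha^2)$, uniformly in the class. To this accuracy *the cross section is proportional to the squared distance from one fixed point $P$ to the Coulomb curve.* By (10), $P$ is also the value of $z$ at the zero (7), up to $\Delta(x_0)$.

Finding a complex number from its distances to known ones is a familiar step in phase retrieval with a reference wave [13]. Here the common scale $n$ is unknown too, and Ptolemy's identity removes it:

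$$
(P-z_1)(z_2-z_3)+(P-z_2)(z_3-z_1)+(P-z_3)(z_1-z_2)=0 .
$$

For $\Delta=0$ the moduli of the three terms are proportional to the measured numbers

$$
s_1=\sqrt{Y_1}\,|z_2-z_3|,\qquad s_2=\sqrt{Y_2}\,|z_3-z_1|,\qquad s_3=\sqrt{Y_3}\,|z_1-z_2| .
$$

The ratio $W$ of the first term to the third thus obeys $|W|=s_1/s_3$ and $|1+W|=s_2/s_3$. Solving for $W$, and then for the point, gives the estimate

$$
\hat P=\frac{z_1(z_2-z_3)-Wz_3(z_1-z_2)}{(z_2-z_3)-W(z_1-z_2)},\qquad
W=\frac{s_1}{s_3}e^{\pm i\psi},\qquad \cos\psi=\frac{s_2^2-s_1^2-s_3^2}{2s_1s_3}. \tag{13}
$$

The two signs give mirror images in the circle through $z_1,z_2,z_3$. For protons this circle runs close to the real axis, and we take the solution with positive imaginary part. Neither $n$ nor $\sigma_{tot}$ enters (13).

For $\Delta\ne0$, equation (10) gives $\sqrt{Y_j}=\sqrt{n\pi}\,|P-z_j|(1+e_j)$, with

$$
|e_j|\le\bar e_j\equiv\frac{\text{right side of (11) at }x_j}{|P-z_j|}. \tag{14}
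$$

So the true $P$ is given exactly by (13) with $Y_j$ replaced by $Y_j/(1+e_j)^2$.

To see the size of the change, put $P=\hat P(1+\delta)$ and $m_j=\hat P/(\hat P-z_j)$. The quantity $\ln|1+m_j\delta|+\ln(1+e_j)$ is independent of $j$. Take real weights with $\sum c_j=0$ and $\sum c_jm_j=i$; they exist whenever $\hat P$ is off the circle. For $|m_j\delta|,|e_j|\le\frac12$, expansion of the logarithms gives

$$
\Big|{\rm Im}\,\delta-\sum_jc_je_j\Big|\le\sum_j|c_j|\left(|m_j\delta|^2+e_j^2\right). \tag{15}
$$

The same holds for ${\rm Re}\,\delta$, with weights satisfying $\sum c'_j=0$ and $\sum c'_jm_j=-1$. Nothing becomes singular at $\rho=0$.

It remains to pass from $P_0=fV$ to $f$. To first order $\arg V=\eta\,({\rm Re}\langle\ell\rangle-\ell_c)$. This is the model-dependent part of the Bethe phase [14], and we bound it on both sides.

Averaging (3) with $g$ gives the forward form of Cahn's integral [9],

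$$
{\rm Re}\langle\ell\rangle=\ell(0)+\int_0^\infty\frac{dx}x\,G^2\left[1-{\rm Re}\frac{F_N}f\right].
$$

Since ${\rm Re}(F_N/f)\le|F_N/f|$, a constant hadronic phase gives the smallest possible value at a given modulus. Condition (b) then supplies a lower bound. For the upper bound, (a) makes ${\rm Re}\,g$ a probability density, so Jensen's inequality applies to the concave function $\ell$ of $b^2$. Hence *for any $t$ dependence of the hadronic phase compatible with* (a),

$$
\ell_-\equiv\ell(0)+\int_0^\infty\frac{dx}xG^2\,(1-e^{-B_-x/2})\ \le\ {\rm Re}\langle\ell\rangle\ \le\ \ell\big(\sqrt{2B_+}\big)\equiv\ell_+ . \tag{16}
$$

For the dipole, partial fractions express $\ell_-$ through exponential integrals. With $a=B_-\Lambda^2/2$,

$$
\ell_-=\ln2B_--\gamma+\sum_{k=1}^4e^aE_k(a)\ >\ \ln2B_--\gamma+\sum_{k=1}^4\frac1{a+k}. \tag{17}
$$

We now choose $\ell_c$ as the midpoint of the interval (16), and call its half-width $w$. To control the higher orders, put $D=\ell_c-\ell(0)\ge w$ and $u=b^2/2B_+$.

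For $u\le1$ we have $|\ell-\ell_c|\le D$. For $u>1$ we have $-D\le\ell-\ell_c\le w+\ln u\le ue^{w-1}$. Thus $(\ell-\ell_c)^2\le D^2+u^2e^{2w-2}$ everywhere. Conditions (a) and (c) give $\int d^2b\,|g|\le1+\kappa$, and so

$$
\int d^2b\,|g|\,(\ell-\ell_c)^2\le L^2\equiv(1+\kappa)D^2+U,\qquad U=\frac{16M}{B_+^2}\,e^{2w-2}.
$$

The Cauchy–Schwarz inequality similarly gives $|{\rm Im}\langle\ell\rangle|^2\le\kappa(\kappa D^2+U)$. Using $|e^{i\chi}-1-i\chi|\le\chi^2/2$, we find

$$
|{\rm Im}\,V|\le|\eta|w+\tfrac12\eta^2L^2,\qquad
|{\rm Re}\,V-1|\le|\eta|\sqrt{\kappa(\kappa D^2+U)}+\tfrac12\eta^2L^2 . \tag{18}
$$

Combining these steps gives our main result. *For every amplitude satisfying* (a)–(d),

$$
\frac{\sigma_{tot}}{4\pi}(\rho+i)=\frac{P+i\tau x_2z_2}{V}, \tag{19}
$$

*where $P$ is given by* (13) *within the tolerances* (14), *$|\tau|\le\tau_0$, and $V$ obeys* (18). *These bounds hold to all orders in $\alpha$.*

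To first order in the tolerances, the estimate $\hat\rho={\rm Re}\,\hat P/{\rm Im}\,\hat P$ therefore satisfies

$$
\frac{|\rho-\hat\rho|}{1+\hat\rho^2}\le\sum_j|c_j|\,\bar e_j+\tau_0x_2\Big|{\rm Re}\frac{z_2}{\hat P}\Big|+|\eta|w+\tfrac12\eta^2L^2 . \tag{20}
$$

The first term is $O(\alpha^2)$. The second is suppressed because $\hat P$ is almost perpendicular to $z_2$. This explains why the $t$ dependence of the phase had so little effect in most of the fits of [5].

Let us evaluate (20) for $pp$ scattering at the LHC, with $\sigma_{tot}=110$ mb, $\rho=0.1$ and $B=21$ GeV$^{-2}$. We take

$$
B_-=19,\quad B_+=22,\quad \tau_0=5\ \ ({\rm GeV}^{-2}),\qquad M=100\ {\rm GeV}^{-4},\qquad \kappa=\tfrac12 .
$$

For comparison, an exponential amplitude with constant phase has $M=B^2/8=55$ GeV$^{-4}$ and $\kappa=\tau=0$. A real part falling linearly to zero at $|t|=0.1$ GeV$^2$ gives $|\tau|\approx1$ GeV$^{-2}$.

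Equations (17) and (4) give $\ell_->3.499$ and $\ell_+<3.851$, so we use $\ell_c=3.675$ and $w=0.18$. If the Bethe phase is written as $-[\ln(Bx/2)+\gamma+C]$, this means

$$0.33<C<0.70,$$

against the conventional $C\simeq0.45$ [5]. Further, $D^2<1.61$, $U<0.65$ and $L^2<3.1$. Then (18) and (8) give

$$
|\arg V|<1.42\cdot10^{-3},\qquad \big||V|-1\big|<6.4\cdot10^{-3},\qquad \mu<169\ {\rm GeV}^{-4}.
$$

We place $x_2$ where $|z_2|\simeq|P|\simeq22.5$ GeV$^{-2}$, and take $x_3/x_2=x_2/x_1=2.5$. Then ${\rm Re}(z_2/P)\simeq0.13$, and (11), (12), (14) give the following values.

| $j$ | $x_j$ (GeV$^2$) | $m_j$ | $c_j$ | $\bar e_j$ |
|---|---|---|---|---|
| 1 | $2.6\cdot10^{-4}$ | $0.101-0.377i$ | $2.6$ | $0.3\cdot10^{-4}$ |
| 2 | $6.5\cdot10^{-4}$ | $0.500-0.568i$ | $-5.2$ | $0.6\cdot10^{-4}$ |
| 3 | $1.625\cdot10^{-3}$ | $0.894-0.375i$ | $2.6$ | $5.6\cdot10^{-4}$ |

The first sum in (20) is $1.85\cdot10^{-3}$, and the second-order remainder in (15) is about $2\cdot10^{-5}$. The phase slope contributes $0.43\cdot10^{-3}$, and $V$ contributes $1.42\cdot10^{-3}$. Adding them linearly,

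$$
|\rho-\hat\rho|<0.004 . \tag{21}
$$

With $c'\simeq(1.26,\,0,\,-1.26)$, the same inequalities show that $4\pi\,{\rm Im}\,\hat P$ gives $\sigma_{tot}$ to $1.1\%$.

The bound (21) is a worst case over the whole class. It is nevertheless smaller than the theoretical uncertainty found in [2], for a different fit and range of $t$, by trying individual models. Its Coulomb-phase part is half of the corresponding estimate there.

An error in the input slope acts as $e_j=\frac12\,\delta B\,x_j\,{\rm Re}\,m_j$. It shifts $\hat\rho$ by $1.1\cdot10^{-3}$ per GeV$^{-2}$, about thirty times less than it shifts the value obtained from the minimum of $\Delta_R$. An error in the normalization has no effect.

Experimental errors must be added to (21). Independent relative errors $\epsilon$ in the three cross sections give $\delta\rho\simeq3.2\,\epsilon$. Since (10) and (11) hold at every real $x>0$, one may also fit $n$ and $P$ to many points, with the same control of the model error at each.

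The argument applies unchanged to $\bar pp$ scattering. It also applies to proton–nucleus scattering, with $\eta=Z\alpha$ and the appropriate $\varrho$, provided the stated conditions hold.

The result has definite limits. We have not treated the spin-flip amplitude. Magnetic scattering and vacuum polarization are calculable and must be included in an actual analysis. Corrections to the additivity of the eikonals are outside (21); for proton excitations they were estimated not to exceed $10^{-3}$ [15]. Strongly peripheral amplitudes that violate (a) or (c) are not covered.

Finally, (21) requires points on both sides of $|t|=8\pi\alpha/\sigma_{tot}$. The ATLAS data reach $2.5\cdot10^{-4}$ GeV$^2$, though with small acceptance, while the TOTEM data begin at $8\cdot10^{-4}$ GeV$^2$. We have not reanalysed either set. Measurements accurate to a few per mille between $2.6\cdot10^{-4}$ and $1.6\cdot10^{-3}$ GeV$^2$ would distinguish $\rho=0.10$ from $\rho=0.14$ without a luminosity measurement and without choosing a form of the hadronic amplitude.

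**References**

[1] TOTEM Collaboration, Eur. Phys. J. C 79 (2019) 785.

[2] ATLAS Collaboration, Eur. Phys. J. C 83 (2023) 441.

[3] A. Donnachie and P. V. Landshoff, arXiv:1904.11218.

[4] E. Ferreira, T. Kodama and A. K. Kohara, arXiv:2602.00734.

[5] P. Grafström and M. G. Ryskin, arXiv:2010.03259.

[6] B. Nicolescu and O. V. Selyugin, hep-ph/0306256.

[7] P. Gauron, B. Nicolescu and O. V. Selyugin, Phys. Lett. B 629 (2005) 83.

[8] A. K. Kohara, arXiv:2211.08885.

[9] R. Cahn, Z. Phys. C 15 (1982) 253.

[10] V. Kundrát and M. Lokajíček, Z. Phys. C 63 (1994) 619.

[11] J. Kašpar, arXiv:2001.10227; L. Durand and P. Ha, arXiv:2007.07827; M. L. Nekrasov, arXiv:2311.09330.

[12] A. Gersten, Nucl. Phys. B 12 (1969) 537; E. Barrelet, Nuovo Cim. A 8 (1972) 331.

[13] X. Ji, X. Liu and B. Zhang, arXiv:1805.08035.

[14] H. A. Bethe, Ann. Phys. 3 (1958) 190.

[15] V. A. Khoze, A. D. Martin and M. G. Ryskin, Phys. Rev. D 101 (2020) 016018.
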